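\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\on}{\mathrm{ON}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Sharp Bounds for Online Allocation\\ with Graphical Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online allocation to buyers whose valuations are drawn from a Markov Random Field (MRF) of maximum weighted degree $\Delta$. Gao, Gergatsouli, Patton, and Singla obtained competitive ratios $O(\Delta)$ for XOS buyers and $O(k^2(\Delta+\log k))$ for $k$-hypergraph matching. Their results do not cover subadditive buyers, and the leading constant was unknown even for a single item.

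\smallskip
We show that the optimal competitive ratio for subadditive buyers is $(4+o(1))\Delta$ as $\Delta\to\infty$. The lower bound uses only one item. Thus, to first order, correlation is no more costly in a subadditive combinatorial auction than in the single-item prophet inequality.

\smallskip
For $k$-hypergraph matching we give a truthful mechanism with ratio $O(k\cdot\max\{1,\,4\Delta-\ln k\})$. We prove a matching $\Omega(k\Delta)$ lower bound for $3\ln k\ln\ln k\le\Delta\le\mathrm{poly}(k)$. Both algorithms round a fractional market that oversells items while keeping an exponential moment of every item's load bounded.
\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

In an online allocation problem, buyers arrive in sequence and each must be given a bundle of unsold items on arrival. An algorithm is $\alpha$-\emph{competitive} if its expected welfare is at least a $1/\alpha$ fraction of the expected welfare of the best allocation in hindsight. When valuations are independent and their distributions are known, the ratio is constant for XOS buyers \cite{FGL15} and even for subadditive buyers \cite{CC23}. It is $O(k)$ when every buyer wants one bundle of at most $k$ items \cite{DFKL20}. Under arbitrary correlations, a single item already forces a ratio linear in the number of buyers \cite{HK92}.

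\paragraph{Markov Random Fields.}
Cai and Oikonomou \cite{CO21} proposed measuring correlation by the maximum weighted degree $\Delta$ of an MRF. Under such a distribution, information about the other buyers changes the probability of any type of one buyer by a factor of at most $e^{4\Delta}$. For one item, Livanos, Patton, and Singla \cite{LPS24} placed the optimal ratio between $(\Delta+1)/2$ and $20\Delta+15$. Gao, Gergatsouli, Patton, and Singla \cite{GGPS25} extended the $O(\Delta)$ bound to XOS buyers and proved $O(k^2(\Delta+\log k))$ for $k$-hypergraph matching. To our knowledge these are the best bounds to date.

Two gaps separate these results from the independent case. For subadditive buyers and $m$ items, approximation by XOS functions \cite{BR11} gives only $O(\Delta\log m)$. For hypergraphs, the dependence on $k$ is quadratic. This suggests the following question.
\begin{quote}
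Does correlation cost more in combinatorial allocation than it does for a single item?
\end{quote}

\subsection{Our Results and High-Level Techniques}

\paragraph{Subadditive Auctions.}
For subadditive buyers it does not, even in the leading constant.

\begin{theorem}[Informal Theorems \ref{thm:sub} and \ref{thm:lb-single}]\label{thm:intro-sub}
For subadditive buyers drawn from a known $\Delta$-MRF, there is an online algorithm with competitive ratio $4\Delta+O(1+\Delta^{2/3})$. For large $\Delta$, no algorithm has ratio better than $4\Delta-O(\log\Delta)$, even with one item.
\end{theorem}

Hence $(4+o(1))\Delta$ is the optimal ratio for a single item, and for unit-demand, submodular, XOS, and subadditive buyers.

Contention resolution against the ex-ante relaxation loses $e^{\Omega(\Delta)}$ under MRFs \cite{LPS24}, so we round something else. We simulate a \emph{virtual market} with unlimited supply, in which an item's price is exponential in the amount sold so far. Exponential prices are classical \cite{AAP93,BGN03}, and Krysta and V\"ocking \cite{KV12} combined them with overselling and online rounding. We choose the starting prices by a fixed point. The market then recovers almost all of the optimum, and the amount $y_j$ sold of each item $j$ has $\E[e^{y_j}]$ bounded independently of $m$.

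As in \cite{LPS24,GGPS25}, we split the value into a core and a tail. The core consists of the first $O(\Delta)$ virtual sales of each item. We pick one rank $\ell$ and give every item to its $\ell$-th virtual purchaser, as in the offline rounding of \cite{DNS10}. The remaining sales are so rare that we can collect a constant fraction of their value despite the correlations. For this we adapt the random scores of Correa and Cristi \cite{CC23}, using thresholds built from $e^{4\Delta}$ simulated runs.

This already gives $O(\Delta)$. The loss in the constant comes from fluctuations in our own coin flips, which are independent of the buyers. We remove it by applying the whole argument a second time to the overflow that these fluctuations create.

\paragraph{Hypergraph Matching.}
For hypergraphs, correlation again costs at most a factor $O(1+\Delta)$, and it costs only a constant factor in our bound until $e^{4\Delta}$ exceeds $k$.

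\begin{theorem}[Informal Theorems \ref{thm:hyper} and \ref{thm:lb-hyper}]\label{thm:intro-hyper}
For $k$-hypergraph matching under a known $\Delta$-MRF, there is a truthful mechanism with adaptive item prices and competitive ratio $O(k\cdot\max\{1,\,4\Delta-\ln k\})$. For every constant $c$, all large $k$, and $3\ln k\ln\ln k\le\Delta\le k^c$, every online algorithm has ratio $\Omega(k\Delta)$.
\end{theorem}

The upper bound improves that of \cite{GGPS25} by a factor $\Omega(k)$ for all parameters, and by $\Omega(k\log k)$ when $\Delta\le\frac14\ln k$. We sell each edge with a small probability proportional to its virtual sale. This works unless the \emph{average} load on the edge's items is high, and static prices recover the value of those arrivals.

\paragraph{Limitations.}
Our algorithms use the distribution and the arrival order. They rely on fixed points, and we make no claim about running time. The algorithm of Theorem~\ref{thm:intro-sub} is not a posted-price mechanism, and the prices in Theorem~\ref{thm:intro-hyper} change over time, whereas those of \cite{GGPS25} are static. Our lower bounds use MRFs with large hyperedges, as the definition in \cite{LPS24,GGPS25} permits.

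We do not determine the order of the hypergraph ratio outside the stated range. Below that range, our upper bound is within a $\mathrm{polylog}(k)$ factor of the $\Omega(k/\log k)$ lower bound for independent buyers \cite{FPT26}. Above it, we do not know whether the full factor $k$ is needed.

\subsection{Further Related Work}

\paragraph{Subadditive prophet inequalities.}
Correa and Cristi \cite{CC23} proved ratio $6$ for independent buyers. MacRury et al.\ \cite{MNP26} made this efficient and extended it to the ex-ante benchmark. Kroll et al.\ \cite{KMRS26} improved the ratio to $4$, and Chawla and Dang \cite{CD26} obtained a constant from one sample per buyer. Our tail bound uses the scores, sampled thresholds, and mirror argument of \cite{CC23}. It also uses the idea of imitating the threshold on a target bundle, which appears in \cite{FFGL13,CC23,MNP26}.

\paragraph{Correlated inputs.}
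Gao et al.\ \cite{GGPS25} also reduce covering problems under MRFs to online algorithms with a sample. Hebbar et al.\ \cite{HKLNP26} recently used that reduction for set cover and facility location. We consider only maximization. Prophet inequalities under other forms of correlation are studied in \cite{ISW20,CFJ26}.

\section{Preliminaries on Markov Random Fields}

There are $m$ items and $n$ buyers, who arrive in the order $1,\dots,n$. Buyer $i$ has a type $v_i$ in a finite set $\Omega_i$. A type $t$ is a monotone function $t:2^{[m]}\to\mathbb{R}_{\ge0}$ with $t(\emptyset)=0$. The profile $V=(v_1,\dots,v_n)$ has a known distribution, and $v_i$ is revealed when buyer $i$ arrives.

Let $\opt$ be the expected welfare of the best allocation in hindsight. Let $\on$ be the expected welfare of the best online algorithm, which exists by backward induction. For a vector $p$ and a set $S$ of items, write $p(S)=\sum_{j\in S}p_j$.

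\begin{definition}[$\Delta$-MRF \cite{CO21,LPS24,GGPS25}]
A distribution on $\Omega=\prod_i\Omega_i$ is a \emph{$\Delta$-MRF} if there are a hypergraph $E\subseteq2^{[n]}$ and real-valued potentials $\psi_i,\psi_e$ such that
\[
\Pr[V=u]\propto\exp\Big(\sum_i\psi_i(u_i)+\sum_{e\in E}\psi_e(u_e)\Big)
\quad\text{and}\quad
\Big|\sum_{e\ni i}\psi_e(u_e)\Big|\le\Delta\ \text{ for all } i \text{ and } u.
\]
\end{definition}

Our algorithms use only the following version of the conditioning lemma of \cite{CO21}.

\begin{fact}\label{fact:mrf}
Let $V$ be a $\Delta$-MRF, let $K=e^{4\Delta}$, and let $\mu_i(t)=\min_h\Pr[v_i=t\mid v_{<i}=h]$. For every buyer $i$, type $t$, and history $h$,
\begin{gather}
\mu_i(t)\le\Pr[v_i=t\mid v_{<i}=h]\le K\mu_i(t),\label{eq:two-sided}\\
\Pr[v_{<i}=h\mid v_i=t]\le K\cdot\Pr[v_{<i}=h].\label{eq:one-sided}
\end{gather}
\end{fact}

\begin{proof}
Given $v_{-i}=u$, the probability of type $t$ is proportional to $\exp(\psi_i(t)+g(t,u))$ for a function $g$ with $|g|\le\Delta$. Changing $u$ changes this weight and its normalizer by a factor of at most $e^{2\Delta}$ each. So any two of these conditional probabilities are within a factor $K$, and so are any two averages of them. This gives \eqref{eq:two-sided}. Since $\mu_i(t)\le\Pr[v_i=t]$, Bayes' rule gives \eqref{eq:one-sided}.
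\end{proof}

\section{A Virtual Market}\label{sec:market}

This section assumes nothing about the correlations or the class of valuations. We first name the solutions that we will compete against.

\begin{definition}[Benchmarks]
A \emph{benchmark} is a tuple $A=(A_1,\dots,A_n)$ of random sets of items, jointly distributed with $V$ and not necessarily disjoint. Its value is $\val(A)=\E[\sum_iv_i(A_i)]$. It is
\begin{itemize}
\item \emph{$\delta$-light} if $\sum_i\Pr[j\in A_i\mid V]\le\delta$ for every item $j$ and every profile $V$;
\item \emph{$\delta$-rare} if $\sum_i\Pr[j\in A_i]\le\delta$ for every item $j$.
\end{itemize}
\end{definition}

The optimal allocation is a $1$-light benchmark of value $\opt$.

A \emph{fractional rule} assigns to buyer $i$ a probability distribution $x_i$ over bundles, determined by $v_1,\dots,v_i$. It need not respect supply. Define
\[
x_{ij}=\sum_{S\ni j}x_i(S),\qquad y_{ij}=\sum_{i'\le i}x_{i'j},\qquad y_j=y_{nj},\qquad F=\sum_i\sum_Sx_i(S)\,v_i(S).
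\]
We call $y_j$ the \emph{load} of item $j$.

\begin{lemma}[Virtual market]\label{lem:market}
Let $\delta\in(0,1]$ and $\epsilon\in(0,1/2)$, and let $A$ be a $\delta$-light benchmark. There is a fractional rule with
\[
\E[F]\ge(1-2\epsilon)\val(A)\qquad\text{and}\qquad\E[e^{y_j/\delta}]\le1/\epsilon\quad\text{for every item }j.
\]
\end{lemma}

\begin{proof}
We may assume $\val(A)>0$. Given starting prices $b_j>0$, let $q_{ij}=b_je^{y_{ij}/\delta}$ be the price of $j$ after buyer $i$, with $q_{0j}=b_j$. Choose $x_i$, with a fixed tie-breaking rule, to maximize the concave function
\begin{equation}\label{eq:demand}
\sum_Sx_i(S)\,v_i(S)-\delta\sum_jq_{i-1,j}\big(e^{x_{ij}/\delta}-1\big).
\end{equation}

\paragraph{Bounding the value.}
The partial derivative of \eqref{eq:demand} with respect to $x_i(S)$ is $v_i(S)-q_i(S)$. So every bundle in the support of $x_i$ attains $\lambda_i:=\max_S\,(v_i(S)-q_i(S))$, and $\lambda_i\ge0$. Using $1-e^{-z}\le z$,
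\[
\sum_Sx_i(S)v_i(S)=\lambda_i+\sum_jx_{ij}q_{ij}\ge\lambda_i+\delta\sum_j(q_{ij}-q_{i-1,j}).
\]
Summing over buyers, for every profile,
\begin{equation}\label{eq:primal}
F\ge\sum_i\lambda_i+\delta\sum_j(q_{nj}-b_j).
\end{equation}
Prices only rise, so $v_i(A_i)\le\lambda_i+q_n(A_i)$. The quantities $\lambda_i$ and $q_n$ are determined by $V$. Lightness therefore gives $\E[\sum_iv_i(A_i)\mid V]\le\sum_i\lambda_i+\delta\sum_jq_{nj}$, and hence
\begin{equation}\label{eq:dual}
\E[F]\ge\val(A)-\delta\sum_jb_j.
\end{equation}

\paragraph{Choosing the starting prices.}
Let $\eta=\epsilon\val(A)/(\delta m)$ and define $\Phi(b)_j=\eta+\epsilon\,\E[q_{nj}]$. The penalty in \eqref{eq:demand} is strictly convex in the vector $(x_{ij})_j$, so all maximizers share this vector. By Berge's maximum theorem it depends continuously on $q_{i-1}$. Induction on $i$ shows that $\Phi$ is continuous.

Let $F_{\max}=\sum_i\max_{t\in\Omega_i}t([m])$. By \eqref{eq:primal}, we have $\sum_j\Phi(b)_j\le m\eta+\epsilon(\sum_jb_j+F_{\max}/\delta)$. So $\Phi$ maps the nonempty compact convex set
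\[
\Big\{b:\ b_j\ge\eta\text{ for all }j,\quad(1-\epsilon)\sum_jb_j\le m\eta+\epsilon F_{\max}/\delta\Big\}
\]
into itself. By Brouwer's theorem it has a fixed point $b$.

At this point $\E[e^{y_j/\delta}]=\E[q_{nj}]/b_j\le1/\epsilon$. Moreover, \eqref{eq:primal} gives
\[
\delta\sum_jb_j=\epsilon\val(A)+\epsilon\delta\sum_j\E[q_{nj}]\le\epsilon\val(A)+\epsilon\Big(\E[F]+\delta\sum_jb_j\Big).
\]
Thus $(1-\epsilon)\delta\sum_jb_j\le\epsilon\val(A)+\epsilon\E[F]$. Multiplying \eqref{eq:dual} by $1-\epsilon$ and substituting gives $\E[F]\ge(1-2\epsilon)\val(A)$.
\end{proof}

\section{Subadditive Combinatorial Auctions}

In this section every type satisfies $t(S\cup T)\le t(S)+t(T)$. The distribution need not be an MRF. We assume only \eqref{eq:one-sided}, for some $K\ge1$.

\subsection{Main Result and Proof Overview}

\begin{theorem}\label{thm:sub}
Suppose that valuations are subadditive and that \eqref{eq:one-sided} holds. Let $L=\ln K$. Then
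\[
\opt\le(3L+40)\cdot\on\qquad\text{and}\qquad\opt\le\big(L+O(1+L^{2/3})\big)\cdot\on.
\]
For a $\Delta$-MRF, both bounds hold with $L=4\Delta$.
\end{theorem}

We divide the virtual sales into parts and bound the value of each part by a multiple of $\on$. Given sets $S_1,\dots,S_n$, the \emph{rank} of $j$ in $S_i$ is the number of indices $i'\le i$ with $j\in S_{i'}$. Let $S_i^{\le B}$ and $S_i^{>B}$ consist of the items of $S_i$ with rank at most $B$ and greater than $B$. The sets are \emph{generated online} if $S_i$ is determined by $v_1,\dots,v_i$ and by coins independent of $V$.

\begin{lemma}[Core contribution]\label{lem:core}
If $S$ is generated online and $B\ge1$ is an integer, then $\val(S^{\le B})\le B\cdot\on$.
\end{lemma}

\begin{lemma}[Tail contribution]\label{lem:tail}
If a benchmark $T$ is $\frac1{2K}$-rare, then $\val(T)\le16\cdot\on$.
\end{lemma}

We prove these in Sections \ref{sec:core} and \ref{sec:tail}. Together they give a bound that improves as the benchmark gets lighter.

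\begin{lemma}[Light benchmarks]\label{lem:light}
If $A$ is $\delta$-light with $\delta\in(0,1]$, then
\[
\val(A)\le\Big(\frac{2\ln(8K)}{\ln(1+1/\delta)}+34\Big)\cdot\on.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:market} with $\epsilon=1/4$ and draw each $S_i\sim x_i$ with fresh coins. Then $S$ is generated online and $\val(S)\ge\val(A)/2$. Let $N_j$ be the number of these sets that contain $j$, and put $\rho=1+1/\delta\ge2$. The draws are independent given $V$, so
\[
\E[\rho^{N_j}]=\E\Big[\prod_i(1+x_{ij}/\delta)\Big]\le\E[e^{y_j/\delta}]\le4.
\]
Let $B=\lceil\ln(8K)/\ln\rho\rceil$. Since $z^+\le\rho^z$ for all real $z$,
\[
\sum_i\Pr[j\in S_i^{>B}]=\E[(N_j-B)^+]\le4\rho^{-B}\le\frac1{2K}.
\]
By subadditivity and Lemmas \ref{lem:core} and \ref{lem:tail}, $\val(S)\le\val(S^{\le B})+\val(S^{>B})\le(B+16)\on$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The first bound is Lemma~\ref{lem:light} with $\delta=1$, applied to the optimal allocation. For the second, we may therefore assume $L\ge8$.

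Apply Lemma~\ref{lem:market} to the optimal allocation with $\delta=1$ and $\epsilon=1/L$. Draw each $S_i\sim x_i$ with fresh coins. Then $\val(S)\ge(1-2/L)\opt$ and $\E[e^{y_j}]\le L$. Set
\[
\Lambda=L+\ln(2L),\qquad s=L^{-1/3},\qquad B=\lceil(1+2s)\Lambda\rceil=L+O(L^{2/3}).
\]
Let $T_i=\{j\in S_i:y_{ij}>\Lambda\}$ and $C_i=S_i\setminus T_i$. Taking ranks within the sequence $C_1,\dots,C_n$, we split $S_i$ into $C_i^{\le B}$, $T_i$, and $C_i^{>B}$.

\paragraph{The core.}
The sets $C_i$ are generated online, so $\val(C^{\le B})\le B\cdot\on$ by Lemma~\ref{lem:core}.

\paragraph{The tail.}
Each buyer raises a load by at most $1$. Therefore
\[
\sum_ix_{ij}\ind{y_{ij}>\Lambda}\le(y_j-\Lambda+1)\ind{y_j>\Lambda}\le e^{y_j-\Lambda}.
\]
The right side has expectation at most $Le^{-\Lambda}=1/(2K)$. Lemma~\ref{lem:tail} gives $\val(T)\le16\on$.

\paragraph{The overflow.}
Given $V$, the number $N_j$ of sets $C_i$ containing $j$ is a sum of independent Bernoulli variables. Its mean is $\sum_ix_{ij}\ind{y_{ij}\le\Lambda}\le\Lambda$. Using $z^+\le e^{sz}/s$ and $e^s-1\le s+s^2$,
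\[
\sum_i\Pr[j\in C_i^{>B}\mid V]=\E[(N_j-B)^+\mid V]\le\frac{e^{\Lambda(s+s^2)-sB}}{s}\le\frac{e^{-\Lambda s^2}}{s}\le L^{1/3}e^{-L^{1/3}}\le e^{-L^{1/3}/2}.
\]
This holds for every profile, so $C^{>B}$ is $e^{-L^{1/3}/2}$-light. Lemma~\ref{lem:light} gives $\val(C^{>B})\le O(L^{2/3})\on$.

\medskip
By subadditivity, $(1-2/L)\opt\le\val(S)\le(L+O(L^{2/3}))\on$. Dividing by $1-2/L$ finishes the proof.
\end{proof}

\subsection{Core Contribution}\label{sec:core}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
For $\ell\in[B]$, let $S_i^\ell$ be the set of items of rank exactly $\ell$ in $S_i$. For fixed $\ell$, the sets $S_1^\ell,\dots,S_n^\ell$ are disjoint and generated online. Allocating them is an online algorithm, so $\val(S^\ell)\le\on$. Subadditivity gives $\val(S^{\le B})\le\sum_{\ell\le B}\val(S^\ell)\le B\cdot\on$.
\end{proof}

\subsection{Tail Contribution}\label{sec:tail}

The mirror argument of \cite{CC23} compares the real past with a simulated one. Under correlation, the two have different distributions once we condition on the current buyer's type. However, among $K$ simulations, one is likely to be an exact sample from the conditional distribution. A similar coupling is used in smoothed online learning \cite{HRS21}. Rarity will pay for taking the maximum over so many simulations.

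\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Fix $\eta>0$ and let $r=\lceil K\rceil\le2K$. Let $v_{\max}$ be the largest value of any type for any bundle. Let $G=\{0,\eta,\dots,M\eta\}$, where $(M-1)\eta\ge v_{\max}$.

\paragraph{The algorithm.}
A \emph{score rule} $\sigma$ specifies a distribution $\sigma_{i,t}$ on $G^m$ for each buyer $i$ and type $t$. On arrival, buyer $i$ is assigned scores $s_i\sim\sigma_{i,v_i}$, drawn with fresh coins. Let $p^{<i}$ be the coordinatewise maximum of $s_1,\dots,s_{i-1}$, with $p^{<1}=0$. Let $p$ be the coordinatewise maximum of all $n$ score vectors.

Before the first arrival, the algorithm simulates this process $r$ times independently. It lets $\theta$ be the coordinatewise maximum of the $r$ resulting copies of $p$, so $\E[\theta_j]\le r\E[p_j]$. Buyer $i$ receives $W_i(s_i)$, where
\[
W_i(s)=\{j:\ s_j>\theta_j\ge p^{<i}_j\}.
\]
Each item goes to the first buyer whose score exceeds its threshold, so this is a feasible online algorithm.

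\paragraph{Choosing the scores.}
For $s\in G^m$, define
\[
U_{i,t}(s)=\E[\,t(W_i(s))\mid v_i=t\,]-\sum_js_j.
\]
This is a continuous function of $\sigma$. Map $\sigma$ to the set of score rules that, for each $(i,t)$, are supported on maximizers of $U_{i,t}$. This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point, which we use as $\sigma$.

Since $U_{i,t}(0)=0$, every score used by $\sigma$ is at most $v_{\max}$. Let $\theta'$ be an independent copy of $\theta$. For a set $R$ of items, define $s^R_j=\theta'_j+\eta$ for $j\in R$ and $s^R_j=0$ otherwise. Then $s^R\in G^m$.

\begin{claim}\label{cl:mirror}
For all $i$, $t$, and $R$, we have $\E[\,t(W_i(s^R))\mid v_i=t\,]\ge t(R)/16$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:mirror}]
Condition on $v_i=t$. Write $p^0$ for the real vector $p^{<i}$ and $\nu$ for its conditional distribution. The vectors $p^0,\theta,\theta'$ are independent, and
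\[
W_i(s^R)=\{j\in R:\theta'_j\ge\theta_j\ge p_j^0\}.
\]
Exchanging $\theta$ and $\theta'$ gives a set with the same distribution. The union of the two sets is $X=\{j\in R:\min\{\theta_j,\theta'_j\}\ge p^0_j\}$. By subadditivity, $\E[t(W_i(s^R))]\ge\frac12\E[t(X)]$.

Let $P$ be the unconditional distribution of $p^{<i}$. This vector is obtained from $v_{<i}$ using coins independent of $V$, so \eqref{eq:one-sided} gives $\nu\le KP$ pointwise. We can therefore sample from $P$ by tossing a coin with heads probability $1/K$, drawing from $\nu$ on heads and from a residual distribution on tails.

Generate the vector $p^{<i}$ of each of the $r$ simulations behind $\theta$ in this way, and complete each simulation conditionally on it. Let $I$ be the event that some coin is heads. Let $p^1$ be the draw made at the first such coin, or a fresh draw from $\nu$ if there is none. Then:
\begin{itemize}
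\item $p^1\sim\nu$, and $p^1$ is independent of $I$;
\item $\Pr[I]=1-(1-1/K)^r\ge1-1/e$;
\item $\theta\ge p^1$ coordinatewise on $I$.
\end{itemize}
Define $I'$ and $p^2$ from $\theta'$ in the same way.

For $a\in\{0,1,2\}$, let $R_a=\{j\in R:p^a_j=\min\{p^0_j,p^1_j,p^2_j\}\}$. The vectors $p^0,p^1,p^2$ are i.i.d., so these three sets are identically distributed. They cover $R$, so $\E[t(R_0)]\ge t(R)/3$. The event $I\cap I'$ is independent of $R_0$, and on it $R_0\subseteq X$. Hence
\[
\E[t(W_i(s^R))]\ge\frac12\Big(1-\frac1e\Big)^2\frac{t(R)}3\ge\frac{t(R)}{16}.\qedhere
\]
\end{proof}

\paragraph{Bounding the welfare.}
The scores $\sigma_{i,t}$ maximize $U_{i,t}$, so they do at least as well as the random vector $s^R$. For every $R$,
\[
\E\Big[v_i(W_i(s_i))-\sum_js_{ij}\ \Big|\ v_i=t\Big]\ge\frac{t(R)}{16}-\sum_{j\in R}\big(r\E[p_j]+\eta\big).
\]
Average this inequality over $(t,R)$ distributed as $(v_i,T_i)$, and sum over $i$. Since $\sum_is_{ij}\ge p_j$ and $T$ is $\frac1{2K}$-rare,
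\[
\on\ge\frac{\val(T)}{16}+\sum_j\E[p_j]-\frac1{2K}\sum_j\big(r\E[p_j]+\eta\big)\ge\frac{\val(T)}{16}-m\eta.
\]
Letting $\eta\to0$ proves the lemma.
\end{proof}

\section{Hypergraph Matching}

Here each type $t$ has the form $t(S)=w_t\cdot\ind{f_t\subseteq S}$, with a weight $w_t\ge0$ and an edge $f_t\subseteq[m]$ of size between $1$ and $k$. Both the weight and the edge may be random. We write $w_i$ and $f_i$ for those of $v_i$.

\begin{theorem}\label{thm:hyper}
Let $V$ be a $\Delta$-MRF and let $\Lambda=\max\{1,\,4\Delta-\ln k\}$. There is an $8k(\Lambda+2)$-competitive mechanism that offers each buyer item prices depending only on its own coins and on earlier reports. In particular, it is truthful for every outcome of its coins.
\end{theorem}

Apply Lemma~\ref{lem:market} to the optimal allocation with $\delta=1$ and $\epsilon=1/4$, so that $\E[F]\ge\opt/2$ and $\E[e^{y_j}]\le4$. Virtual prices are positive, so the maximizer of \eqref{eq:demand} is supported on $\{\emptyset,f_i\}$. Its mass on $f_i$, which we now denote by $x_i$, is $\ln(w_i/q_{i-1}(f_i))$ truncated to $[0,1]$.

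Call an edge $f$ \emph{congested at time $i$} if $\sum_{j\in f}y_{i-1,j}>k\Lambda$. For a fixed edge, this event is determined by $v_{<i}$. Let
\[
Z=\sum_i\E\big[w_ix_i\ind{f_i\text{ is congested at time }i}\big].
\]

\begin{lemma}[Core contribution]\label{lem:hcore}
There are adaptive item prices with expected welfare at least $(\E[F]-Z)/(4k\Lambda)$.
\end{lemma}

\begin{lemma}[Tail contribution]\label{lem:htail}
There are static item prices with expected welfare at least $Z/(8k)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Use the first scheme with probability $\Lambda/(\Lambda+2)$ and the second otherwise. The expected welfare is at least
\[
\frac{(\E[F]-Z)+Z}{4k(\Lambda+2)}\ge\frac{\opt}{8k(\Lambda+2)}.
\]
In both schemes a buyer receives her edge exactly when it is unsold and her reported weight is at least its price. Her report does not affect the prices she faces, so truthful reporting is optimal.
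\end{proof}

\subsection{Core Contribution}

\begin{proof}[Proof of Lemma~\ref{lem:hcore}]
Run the virtual market on the reported types. For buyer $i$, draw $s_i$ uniformly from $[0,2k\Lambda]$. If $s_i\le1$, offer each unsold item $j$ at price $e^{s_i}q_{i-1,j}$. Otherwise offer nothing.

Call $i$ a \emph{candidate} if $s_i\le x_i$. Almost surely, buyer $i$ purchases $f_i$ exactly when she is a candidate and $f_i$ is unsold. Given $V$, buyers are candidates independently, with probabilities $x_i/(2k\Lambda)$.

Fix $V$ and suppose that $f_i$ is not congested at time $i$. By a union bound, the edge of some earlier candidate meets $f_i$ with probability at most $\sum_{j\in f_i}y_{i-1,j}/(2k\Lambda)\le1/2$. So buyer $i$ is served with probability at least $x_i/(4k\Lambda)$. Multiply by $w_i$, sum over these buyers, and take expectations.
\end{proof}

\subsection{Tail Contribution}

\begin{proof}[Proof of Lemma~\ref{lem:htail}]
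Define
\[
z_{i,t}=\E\big[x_i\ind{v_i=t}\ind{f_t\text{ is congested at time }i}\big],
\]
so that $Z=\sum_{i,t}z_{i,t}w_t$. We need two bounds on these numbers. First, for every item $j$, Jensen's inequality gives
\begin{equation}\label{eq:zload}
\sum_{i,t:\,j\in f_t}z_{i,t}\le\E[y_j]\le\ln4<2.
\end{equation}

Second, suppose that a fixed edge $f$ is congested. Then the average of $y_j$ over $j\in f$ exceeds $\Lambda$. By convexity, the average of $e^{y_j}$ exceeds $e^\Lambda$. By Markov's inequality this has probability at most $4e^{-\Lambda}\le4k/K$. Congestion of $f_t$ at time $i$ is determined by $v_{<i}$, so the upper bound in \eqref{eq:two-sided} gives
\begin{equation}\label{eq:zmass}
z_{i,t}\le K\mu_i(t)\cdot\frac{4k}K=4k\,\mu_i(t).
\end{equation}

We now argue as for balanced prices \cite{FGL15,DFKL20}. Post the prices
\[
p_j=\frac1{4k}\sum_{i,t:\,j\in f_t}z_{i,t}w_t,
\]
which satisfy $\sum_jp_j\le Z/4$. Let $\gamma_j$ be the probability that item $j$ is ever sold. The expected revenue is $R=\sum_j\gamma_jp_j$. Let $\pi_{i,t}\ge1-\sum_{j\in f_t}\gamma_j$ be the probability that all items of $f_t$ are unsold when buyer $i$ arrives.

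The set of items unsold at that time is determined by $v_{<i}$. By the lower bound in \eqref{eq:two-sided}, the buyers' total expected utility $U$ is at least $\sum_{i,t}\mu_i(t)\,\pi_{i,t}\,(w_t-p(f_t))^+$. Using \eqref{eq:zmass} and then \eqref{eq:zload},
\begin{align*}
4kU&\ge\sum_{i,t}z_{i,t}\,\pi_{i,t}\,(w_t-p(f_t))^+\ \ge\ \sum_{i,t}z_{i,t}\Big(w_t-w_t\sum_{j\in f_t}\gamma_j-p(f_t)\Big)\\
&\ge Z-4kR-2\sum_jp_j\ \ge\ \frac Z2-4kR.
\end{align*}
The expected welfare is $U+R\ge Z/(8k)$.
\end{proof}

\section{Lower Bounds}

Both lower bounds embed a strongly correlated instance in an MRF by adding noise. This is also the plan of the lower bounds in \cite{GGPS25}, which start from Markov chains. We use an embedding that applies to any hidden set and preserves the constant $4$.

Give each of $n\ge3$ buyers a fixed edge $f_i$ and a fixed weight $w_i$. Let $H\subseteq[n]$ be a random set with an arbitrary distribution, and call its members \emph{live}. We consider two problems.
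\begin{itemize}
\item In the \emph{revealed game}, a player learns on the arrival of buyer $i$ whether $i$ is live. The player irrevocably picks live buyers with pairwise disjoint edges and earns their weights.
\item In the \emph{noisy instance}, buyers are \emph{active} independently given $H$, with probability $1/2$ if live and $e^{-4\Delta}$ otherwise. An active buyer has valuation $w_i\ind{f_i\subseteq S}$, and an inactive buyer has the zero valuation. The set $H$ is hidden.
\end{itemize}

\begin{lemma}\label{lem:embed}
For $\Delta\ge1$, the noisy instance is a $\Delta$-MRF. If no strategy in the revealed game earns more than $\beta$ in expectation, then the noisy instance has $\on\le\beta+e^{-4\Delta}\sum_iw_i$.
\end{lemma}

\begin{proof}
Let $X\in\{0,1\}^n$ indicate the active buyers. Every value of $X$ has positive probability. The probability $\Pr[X_i=1\mid X_{-i}]$ is an average of $1/2$ and $e^{-4\Delta}$, so the corresponding odds lie in $[e^{-4\Delta},1]$.

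Set $\psi_i(u_i)=-2\Delta u_i$ and $g(u)=\ln\Pr[X=u]-\sum_i\psi_i(u_i)$. Flipping one coordinate changes $g$ by at most $2\Delta$. Let $g_i(u_{-i})$ be the average of $g$ over the two values of $u_i$, so that $|g-g_i|\le\Delta$. Use the hyperedges $[n]$ and $[n]\setminus\{i\}$ for $i\in[n]$, with potentials
\[
\psi_{[n]\setminus\{i\}}=g_i,\qquad\psi_{[n]}=g-\sum_ig_i.
\]
They sum to $g$. The only hyperedge missing $i$ is $[n]\setminus\{i\}$, so $|\sum_{e\ni i}\psi_e|=|g-g_i|\le\Delta$.

For the second claim, a player in the revealed game can generate $X$ online with its own coins and simulate any algorithm. It picks the live, active buyers to whom the algorithm gives their whole edge. This earns the algorithm's welfare, except for the part due to active buyers outside $H$. That part has expectation at most $e^{-4\Delta}\sum_iw_i$.
\end{proof}

\subsection{A Single Item}

We use the familiar instance in which values grow geometrically until a random time \cite{HK92,LPS24}, with a growth rate close to $1$.

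\begin{theorem}\label{thm:lb-single}
For all large $\Delta$, there is a single-item $\Delta$-MRF instance with $\opt\ge(4\Delta-2\ln\Delta-O(1))\cdot\on$.
\end{theorem}

\begin{proof}
Let $L=4\Delta$, $\epsilon=1/L$, and $n=\lfloor L(L-2\ln L)\rfloor$. Every buyer wants the same item, and $w_i=e^{\epsilon(i-1)}$. Let $H=\{1,\dots,J\}$, where $J\in[n]$ satisfies $\Pr[J\ge i]=1/w_i$.

A deterministic strategy in the revealed game amounts to choosing an index $i$ to pick if it is live. It earns $w_i\Pr[J\ge i]=1$. Also $\sum_iw_i\le w_n/(1-e^{-\epsilon})\le2e^L/L$. Lemma~\ref{lem:embed} gives $\on\le1+2/L$.

Given $J=j$, the last active buyer in $H$ is $j-d$ with probability $2^{-d-1}$, for $0\le d<j$. Her weight is at least $w_j(1-\epsilon d)$. So the conditional optimum is at least $w_j(1-2^{-j}-\epsilon)$. Since $w_j\Pr[J=j]\ge1-e^{-\epsilon}$,
\[
\opt\ge(1-e^{-\epsilon})\big(n(1-\epsilon)-1\big)\ge L-2\ln L-O(1).
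\]
Dividing by $1+2/L$ changes this bound by $O(1)$.
\end{proof}

\subsection{Hypergraph Matching}

\begin{theorem}\label{thm:lb-hyper}
Fix $c\ge1$. For all sufficiently large $k$ and all $\Delta$ with $3\ln k\ln\ln k\le\Delta\le k^c$, there is a $\Delta$-MRF instance of $k$-uniform hypergraph matching with $\opt\ge\Omega(k\Delta/c)\cdot\on$. Its edges are fixed, and each weight takes two values.
\end{theorem}

We first build an unweighted gadget in which the optimum picks $\Omega(k)$ edges and an online player picks $O(1)$. It must have few edges, so that the noise is harmless. Its recursion is modeled on the lower bounds of Bartal, Fiat, and Leonardi \cite{BFL96}. We then chain $\lfloor\Delta\rfloor$ gadgets with growing weights. Conflicts are created by lines over a finite field, as in \cite{KW12}.

\begin{lemma}[Joining families]\label{lem:join}
Let $Q$ be a prime power and $\tau\ge1$ an integer. Consider at most $Q^\tau$ families of edges, colored with at most $Q$ colors. We can add $\tau Q$ new items to each edge so that
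\begin{enumerate}
\item any two edges from different families intersect;
\item edges of the same family with different colors share no new item.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the families by distinct vectors $g\in\mathbb{F}_Q^\tau$ and the colors by distinct elements $a\in\mathbb{F}_Q$. The new items are the points of $[\tau]\times\mathbb{F}_Q^2$. An edge of color $a$ in family $g$ receives $\{(u,x,g_ux+a):u\in[\tau],\,x\in\mathbb{F}_Q\}$. Lines with different slopes meet, and distinct lines with the same slope do not.
\end{proof}

\begin{lemma}[Gadget]\label{lem:gadget}
For every $h\ge1$, there is a sequence of at most $(4h)^h$ edges, each of size at most $5\cdot2^h$ and colored with one of $2^h$ colors, and a random set of live edges, such that:
\begin{enumerate}
\item the live edges always contain a matching with one edge of each color;
\item in the revealed game, conditioned on any history ending with the player's first pick, the expected total number of picks is at most $3$.
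\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a power of two with $h\le B<2h$. For $j=0,\dots,h$ we build a gadget $G_j$ with $2^j$ colors. It satisfies property 1, and it satisfies property 2 with the bound $\alpha_j=(1+1/B)^j$. The gadget $G_0$ is a single edge with one item, and it is always live.

To build $G_j$, take copies $A_1,\dots,A_B,C_1,\dots,C_B$ of $G_{j-1}$ on disjoint items, arriving in this order. The copies $A_g$ use the first $2^{j-1}$ colors, and the copies $C_g$ use the other $2^{j-1}$. Join the $B$ families $A_g\cup C_g$ by Lemma~\ref{lem:join}, with $Q=\max\{2^j,B\}$ and $\tau=1$.

Every $A_g$ draws its live set independently. Choose an independent uniform index $g^*\in[B]$. The copy $C_{g^*}$ draws an independent live set, and the other copies $C_g$ have no live edges.

For property 1, combine the matchings of $A_{g^*}$ and $C_{g^*}$. Their edges lie in one family and have distinct colors, so they remain disjoint.

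For property 2, note that all picks lie in the family of the first pick. If the first pick is in $C_g$, then all picks are in $C_g$, and induction gives the bound $\alpha_{j-1}$. Suppose instead that it is in $A_g$. By induction, the expected number of picks in $A_g$ is at most $\alpha_{j-1}$. Picks in $C_g$ require $g^*=g$. This has conditional probability $1/B$, because $g^*$ is independent of all the copies $A_1,\dots,A_B$. Given $g^*=g$, induction applied at the first pick in $C_g$, if there is one, bounds the expected number of picks there by $\alpha_{j-1}$. The total is at most $(1+1/B)\alpha_{j-1}=\alpha_j$.

Finally, $\alpha_h\le(1+1/h)^h<3$, and $G_h$ has $(2B)^h\le(4h)^h$ edges. Each has size at most $1+\sum_{j=1}^h(2^j+B)\le2^{h+1}+2h^2\le5\cdot2^h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-hyper}]
Let $\tau=\lceil2c\rceil$ and $D=\lfloor\Delta\rfloor$. Let $h$ be the largest integer with $(5+\tau)2^h\le k$. For large $k$ we have $2^h\ge\sqrt k$, and so $2^{h\tau}\ge D$. We also have $h\ln(4h)\le3\ln k\ln\ln k\le\Delta$.

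Take $D$ gadgets on disjoint items, arriving one after another. Give the edges of gadget $d$ weight $2^d$. Join the gadgets by Lemma~\ref{lem:join} with $Q=2^h$. Every edge now has at most $k$ items, and we pad it with private items to size exactly $k$.

Draw $J\in\{0,\dots,D\}$ with $\Pr[J\ge d]=2^{-d}$. The gadgets $d\le J$ draw independent live sets, and the others have no live edges. Consider the corresponding noisy instance.

\paragraph{Bounding the optimum.}
For $1\le d\le D$, the event $J=d$ has probability at least $2^{-d-1}$. On this event gadget $d$ contains a live matching of $2^h$ edges, which survives the join because its colors are distinct. Each of these edges is active with probability $1/2$. Hence $\opt\ge D\cdot2^h/4$.

\paragraph{Bounding the algorithm.}
In the revealed game, all picks lie in one gadget. Fix a strategy, and let $a_d$ be the probability that its first pick is in gadget $d$, given $J=D$. Then $\sum_da_d\le1$. The history through gadget $d$ has the same distribution for every value $J\ge d$. So the unconditional probability that the first pick is in gadget $d$ equals $2^{-d}a_d$.

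By Lemma~\ref{lem:gadget}, the strategy earns at most $\sum_d2^{-d}a_d\cdot3\cdot2^d\le3$. The total weight of all edges is at most $2^{D+1}(4h)^h\le2e^{2\Delta}$. Lemma~\ref{lem:embed} gives $\on\le3+2e^{-2\Delta}\le4$.

\medskip
Since $2^h>k/(2(5+\tau))$, we conclude that $\opt/\on\ge D\cdot2^h/16=\Omega(k\Delta/c)$.
\end{proof}

\end{document}
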